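# Finiteness for diffeomorphism groups of discs, without embedding calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupers proved that $B\mathrm{Diff}_\partial(D^d)$ has finite fundamental group and finitely generated higher homotopy groups for $d\neq 4,5,7$. We give a shorter proof that uses a proper subset of his deep inputs. It needs no embedding calculus, no Goodwillie–Klein disjunction theorem, no Weiss fibre sequence and no Sullivan arithmeticity theorem. In their place we use one general position lemma, Cerf's half-disc trick and the Hurewicz theorem.

## 1. Introduction

**Theorem** (Kupers [Ku19, Theorem A]). *Let $d\ne4,5,7$. Then $\pi_1B\mathrm{Diff}_\partial(D^d)$ is finite, and $\pi_kB\mathrm{Diff}_\partial(D^d)$ is finitely generated for every $k\ge2$.*

### The known proof

Following an idea of Weiss [We21], Kupers compares the disc with the manifolds
$$W_{g,1}=\#^g(S^n\times S^n)-\mathring D^{2n},\qquad V_g=\natural^g(S^n\times D^{n+1}).$$
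His proof has four parts.

1. The stable homology of the diffeomorphism groups of $W_{g,1}$ and $V_g$.
2. Embedding calculus [We99, GW]. Its convergence here requires the Goodwillie–Klein theorem [GK15]. That theorem rests on Goodwillie's memoir on concordance embeddings [Go], on disjunction for Poincaré embeddings [GK08], and on surgery theory.
3. The Weiss fibre sequence and a delooping of it [Ku19, §4].
4. Finiteness of mapping class groups, from theorems of Sullivan, Kreck, Wall and Borel–Serre.

The later accounts and extensions that I know [RW, BKK, Ku25] also rely on embedding calculus.

### What is new

We keep part 1, and the theorems of Kreck and Borel–Serre from part 4. The rest is replaced by three elementary arguments.

- **A weak multiple disjunction estimate, proved by counting dimensions** (Lemma 1). It is a cocartesian counterpart of the stronger cartesian estimate in [GK15, Theorem E]. For a single submanifold it goes back to Hatcher and Quinn [HQ]. The direct proof for several submanifolds appears to be new.
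- **A proof that this weak estimate suffices** (§§4–5). Below the middle dimension this is a Mayer–Vietoris argument. In the middle dimension, we show that families of cocores of $W_{g,1}$ essentially factor through a finite union of loop spaces of spaces of lower-dimensional discs. This works even when $d=6$.
- **A short argument with coinvariants** (Lemma 7), which replaces part 3.

Several ideas are borrowed. Pushing an embedding along the shadow of a homotopy is an engulfing technique that I recall from Stallings and from [HQ]. The half-disc trick is Cerf's [C68]; see also [KT, Bu]. Induction by cutting handles comes from [BLR, GW], and its use in homology from [We04]. No result of [Ku19] is used.

### Results quoted

Apart from textbook material we use only the following results. All are also inputs to [Ku19]. Let $\mathrm{Diff}(V_g,D^{2n})$ be the group of diffeomorphisms that are the identity near a fixed disc $D^{2n}\subset\partial V_g$.

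**(A)** [GRW14, GRW18] For $n\ge3$ and $g\ge2k+4$,
$$H_k(B\mathrm{Diff}_\partial(W_{g,1}))\cong H_k(\Omega^\infty_0MT\theta).$$
Here $MT\theta$ is the Thom spectrum of the negative of the universal bundle over the $n$-connected cover $BO(2n)\langle n\rangle$.

**(B)** [BP, Corollary B], [Pe] For $n\ge4$ and $g\ge 2k+4$,
$$H_k(B\mathrm{Diff}(V_g,D^{2n}))\cong H_k(\Omega_0^\infty\Sigma^\infty BO(2n+1)\langle n\rangle_+).$$

Both spectra are bounded below with finitely generated homology groups. So the groups in (A) and (B) are finitely generated, and this is all we use.

**(C)** [Kr]; see [GRW16, §7]. For $n\ge3$, consider the action of $\pi_0\mathrm{Diff}_\partial(W_{g,1})$ on $H_n(W_{g,1})$. Its image has finite index in $Sp_{2g}(\mathbb Z)$ or $O_{g,g}(\mathbb Z)$. Its kernel is an extension of a finitely generated abelian group by a finite abelian group.

**(D)** [BS] Arithmetic groups are of type $FP_\infty$.

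**(E)** $\mathrm{Diff}_\partial(D^d)$ is contractible for $d\le3$ [Sm, Ha]. For $d\ge6$ its group of components is the finite abelian group $\Theta_{d+1}$ [C70, KM].

## 2. Conventions

We abbreviate "finitely generated" to f.g. For homology this is meant in each degree.

Call a based space **small** if $\pi_k$ is polycyclic for all $k\ge1$. For $k\geq2$ this just means f.g. Polycyclic groups are closed under subgroups, quotients and extensions. Groups of type $FP_\infty$ are f.g., are closed under extensions, and include the polycyclic groups. Together with Serre's finiteness theorems, this gives:

- In a fibre sequence with small base, the fibre is small if and only if the total space is.
- A simply connected space with f.g. homology is small.
- A connected space with $\pi_1$ of type $FP_\infty$ and f.g. higher homotopy groups has f.g. homology. In particular, so does a connected small space.

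A smooth map $f\colon P\to N$ is *neat* if it is transverse to $\partial N$ and $f^{-1}(\partial N)=\partial P$. For a neat $p$-disc $P$ in a $d$-manifold $N$ we use the following spaces, all based at the inclusion $\iota$.

- $\mathrm{Map}(P,N)\simeq\Omega^pN$ consists of the neat maps equal to $\iota$ on $\partial P$.
- $E(P,N)$ is the subspace of embeddings.
- $\bar E(P,N)$ is the homotopy fibre of $E(P,N)\to\mathrm{Map}(P,N)$. Its points are smooth homotopies $h\colon P\times I\to N$ through $\mathrm{Map}(P,N)$, with $h(-,0)$ an embedding and $h(-,1)=\iota$.
- $E^\nu(P,N)$ and $E^{\rm fr}(P,N)$ consist of embeddings with a unit normal vector field, respectively a normal framing, fixed on $\partial P$. They fibre over $E(P,N)$ with fibres $\Omega^pS^{d-p-1}$ and $\Omega^pO(d-p)$. So they are small if $E(P,N)$ is.

Let $A\subset N$ be closed and disjoint from $P$. For $X=\bar E$, $E$ and $\mathrm{Map}$, take the homotopy fibre of $X(P,N-A)\to X(P,N)$. These three spaces form a fibre sequence, which we write as
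$$\bar\Phi(A)\longrightarrow\Phi(A)\longrightarrow\Psi(A).\tag{1}$$

We write $\nu Q$ for an open tubular neighbourhood of $Q$. We freely round corners, replace $N-Q$ by $N-\nu Q$, and pass between fixing a boundary and fixing it with a neighbourhood. None of this changes weak homotopy types. Restriction maps between spaces of embeddings are fibrations, by isotopy extension.

## 3. A general position lemma

**Lemma 1.** *Let $P$ be a neat $p$-disc in a possibly noncompact $d$-manifold $N$, with $1\le p\le d/2$. Let $A_1,\dots,A_r$, where $r\ge1$, be disjoint closed subsets of $N$. Suppose they miss $P$ and lie in a submanifold of dimension $q\le d-2$. Then the inclusion*
$$\bigcup_{i=1}^r\bar E(P,N-A_i)\ \subset\ \bar E(P,N)$$
*is $\big(r(d-q-2)+d-2p-1\big)$-connected.*

The idea is to push the embedding $h(-,0)$ along $h$ until it has passed all points at which $h$ meets some $A_i$. The set swept out is thin, and for at least one $i$ the push is an isotopy.

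*Proof.* Let $K=D^k$ with
$$k<r(d-q-2)+d-2p.$$
Let $(h_x)_{x\in K}$ be a smooth family in $\bar E(P,N)$ that lies in the union for $x\in\partial K$. The union is open, so we may perturb the family slightly.

Put $A=\bigcup A_i$. Given $h$, call a point of $P\times I$ a *hit* if $h$ sends it into $A$, and *singular* if $dh$ is not injective there. A *line* is a set $\{y\}\times I$. The $i$th *shadow* is
$$\Sigma_i(h)=\{(y,s): h(y,s')\in A_i\text{ for some }s'\ge s\}.$$
It is a compact subset of $\mathring P\times[0,1)$. Call $i$ *bad* for $h$ if there is a point $v\in\Sigma_i(h)$ such that

- $v$ is singular, or
- $h(v)=h(v')$ for some $v'\ne v$ in $(P\times0)\cup\bigcup_j\Sigma_j(h)$.

Otherwise call $i$ *good*. By neatness, any such $v'$ also lies in $\mathring P\times[0,1)$.

**Step 1: general position.** For a finite set $C\subset\mathring P\times[0,1)$, let $\sigma(C)$ be the number of its singular points and $\ell(C)$ the number of lines it meets. Define
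$$w(C)=d\big(|C|-|h(C)|\big)+2\,|h(C)\cap A|+(d-p)\,\sigma(C)-p\,\ell(C)-|C-(P\times0)|.$$
After perturbing the family, we may assume that for every $h=h_x$ and every $C$,
$$w(C)+(d-q-2)\,|h(C)\cap A|\le k.\tag{2}$$

To see this, fix the number of points of $C$, which of them share a line, and which lie in $P\times0$. The pairs $(x,C)$ then range over a manifold of dimension
$$k+p\,\ell(C)+|C-(P\times0)|.$$
Now prescribe which points share an image, which images lie in $A$, and which points are singular. This confines the 1-jets of $h_x$ at the points of $C$ to a finite union of submanifolds of codimension at least
$$d\big(|C|-|h(C)|\big)+(d-q)\,|h(C)\cap A|+(d-p)\,\sigma(C).$$
Jets at distinct points can be varied independently, by perturbations supported near those points. So by multijet transversality, a generic family realises no pattern whose codimension exceeds its dimension. This is (2).

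**Step 2: every $h=h_x$ has a good index.** Suppose all indices are bad. We build a set $C$ that violates (2), starting from $C=\varnothing$. Adding a new point $c$ changes $w$ as follows.

- We pay $1$ unless $c\in P\times0$, and a further $p$ if the line of $c$ is new.
- We gain $d$ if $h(c)\in h(C)$. Otherwise we gain $2$ if $c$ is a hit. So a hit always gains at least $2$.
- We gain a further $d-p$ if $c$ is singular.

Suppose $h(C)$ misses $A_i$. Let $v$ witness that $i$ is bad. Let $u$ be a point on the line of $v$, at or above $v$, with $h(u)\in A_i$. If this line already meets $C$, add $u$. This increases $w$.

If the line is new, add $u$, and then add $v$ if $v\neq u$. This changes $w$ by at least $-p$, and by at least $1-p$ if $v$ is a hit. We claim that, after adding at most two more points, the total change is at least $d-2p$.

This is clear if $v$ is singular. Otherwise we have the point $v'$. If $v'$ is already present, then adding $v$ gained $d$, and the claim holds. If not, add $v'$, gaining $d$ and paying at most $p+1$. The claim now holds if $v'\in P\times0$, if the line of $v'$ was not new, or if $v$ is a hit. In the remaining case, $v'$ lies in a shadow and on a new line, and is not a hit. Add a hit above $v'$. This increases $w$ by at least $1$, which proves the claim.

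Repeat until $h(C)$ meets every $A_i$. No round decreases $w$, because $d\ge 2p$. The first round uses a new line. So we end with $w(C)\ge d-2p$ and $|h(C)\cap A|\ge r$. By (2), this contradicts the bound on $k$.

**Step 3: the deformation.** The set of $x$ for which $i$ is bad is closed. Indeed, a limit of witnesses is a witness, since if $v$ and $v'$ collide then their limit is singular. So by Step 2 we can cover $K$ by compact sets $K_i$ such that $i$ is good throughout $K_i$. Put
$$Z=\bigcup_i\{(x,v):x\in K_i,\ v\in\Sigma_i(h_x)\}.$$
This set is compact and contains no singular points. The map $(x,v)\mapsto(x,h_x(v))$ is injective on $Z\cup(K\times P\times0)$. By the same limit argument, $Z$ has an open neighbourhood $O\subset K\times\mathring P\times[0,1)$ without singular points, such that this map is injective on $O\cup(K\times P\times0)$.

Choose a smooth function $\lambda\colon K\times P\to[0,1)$ such that

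(a) $s<\lambda(x,y)$ whenever $(x,y,s)\in Z$;

(b) $(x,y,s)\in O$ whenever $(x,y)\in\operatorname{supp}\lambda$ and $0\le s\le\lambda(x,y)$.

Such a function exists because $Z$ is compact and meets each line in an initial segment. Near any point a constant will do, namely zero if the line misses $Z$. Patch these constants with a partition of unity. By (b), $\lambda$ vanishes near $K\times\partial P$.

For $\tau\in[0,1]$ set
$$h_x^\tau(y,s)=h_x\big(y,\ s+(1-s)\,\tau\lambda(x,y)\big).$$
By (b), $h_x^\tau(-,0)$ is an embedding, so this is a deformation within $\bar E(P,N)$. The image of $h_x^\tau$ lies in that of $h_x$, so $\partial K$ stays in the union. By (a), $h^1_x$ misses $A_i$ for $x\in K_i$. Thus the whole family ends in the union. ∎

## 4. Discs below the middle dimension

A *half-disc* $H\subset M$ is a $p$-disc whose boundary is the union of a $(p-1)$-disc $H\cap\partial M$ and a neat $(p-1)$-disc $L$. We call $L$ its *free boundary*.

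**Lemma 2** (Cerf). *Put $M'=M-\nu L$ and $P=H\cap M'$. Then*
$$E(P,M')\simeq\Omega E^\nu(L,M).$$
*This is natural for deleting closed sets disjoint from $H\cup\overline{\nu L}$. The loop corresponding to an embedding $f$ has class $\pm[f\cup\iota]$ in $\pi_1\mathrm{Map}(L,M)=\pi_p(M)$.*

*Proof.* The space of embeddings of $H$ in $M$ that are fixed near $H\cap\partial M$ is weakly contractible, by shrinking $H$ into a collar. Restriction to the thin strip $H\cap\overline{\nu L}$ is a fibration. Its base is equivalent to $E^\nu(L,M)$ and its fibre to $E(P,M')$. The last assertion follows by comparison with the same fibration for spaces of maps. ∎

In the rest of this section, $M$ is a compact simply connected manifold of dimension $d\ge6$, and $P\subset M$ is a neat $p$-disc with $2p<d$. Then $d-p\ge4$. So for $q=p\geq1$, the inclusion in Lemma 1 is at least $2r$-connected.

**Lemma 3.** *Let $p\ge1$, and let $Q\subset M$ be a neat $p$-disc disjoint from $P$. If $E(P,M)$ is small, then so is $E(P,M-Q)$.*

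*Proof.* The spaces $\mathrm{Map}(P,M)$ and $\mathrm{Map}(P,M-Q)$ are small. So it suffices to show that $\bar\Phi(Q)$ is small.

Our maps never meet $\partial Q$, so we delete it from $M$ and identify the rest of $Q$ with $\mathbb R^p$. A *box* is a product of $p$ nondegenerate closed intervals, possibly unbounded. Its *rank* is the number of factors equal to $\mathbb R$. Let $V\subset\mathbb R^p$ be a finite disjoint union of boxes.

By Lemma 1 with $r=1$, the space $\bar\Phi(V)$ is simply connected. We show that it has f.g. homology. The case $V=\mathbb R^p$ then proves the lemma. We use induction on the largest rank in $V$, and then on the number of boxes of that rank.

*Suppose all ranks are zero.* Each box is compact or has a half-line as a factor. Shrink the compact boxes towards points, and slide the others inside themselves off to infinity. This gives $\bar\Phi(V)\simeq\bar\Phi(F)$ for a finite set $F$.

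The space $\Phi(F)$ is equivalent to the homotopy fibre of the map of configuration spaces
$$\mathrm{Emb}(F,M-P)\to\mathrm{Emb}(F,M).$$
Indeed, both are the homotopy fibre of $E(P\sqcup F,M)\to E(P,M)\times\mathrm{Emb}(F,M)$. These configuration spaces are small, since they are iterated fibrations of punctured copies of $M-P$ and $M$. So $\Phi(F)$ is small. So is $\Psi(F)$, and hence so is $\bar\Phi(F)$, by (1).

*Suppose the largest rank is positive.* Take a box $\mathbb R\times B$ of that rank, after reordering coordinates. For any $r\geq1$ and $S\subset[r]=\{1,\dots,r\}$, put
$$A_i=(2i,2i+1)\times B,\qquad V_S=V-\bigcup_{i\in[r]-S}A_i.$$
Then $V_{[r]}=V$, and the inductive hypothesis applies to every other $V_S$.

The spaces $\bar\Phi(V_{\{i\}})$ are open in $\bar\Phi(V_\varnothing)$, and their intersections are the $\bar\Phi(V_S)$. The $A_i$ are closed in $N=M-V_\varnothing$. Apply Lemma 1 and pull back along the fibration $\bar\Phi(V_\varnothing)\to\bar E(P,N)$. We find that the union of these open sets includes into $\bar\Phi(V_\varnothing)$ by a $2r$-connected map. So the Mayer–Vietoris spectral sequence
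$$E^1_{s,t}=\bigoplus_{|S|=s}H_t(\bar\Phi(V_S))\ \Longrightarrow\ H_{s+t}\Big(\bar\Phi(V_\varnothing),\ \bigcup_i\bar\Phi(V_{\{i\}})\Big)$$
converges to zero in total degrees at most $2r$.

The columns $s<r$ consist of f.g. groups. No differential enters the last column $s=r$. Hence $E^1_{r,t}=H_t(\bar\Phi(V))$ is f.g. for $t\le r$. Since $r$ was arbitrary, the induction is complete. ∎

**Proposition 4.** *If $M$ is compact and simply connected of dimension $d\ge6$, and $P\subset M$ is a neat $p$-disc with $2p<d$, then $E(P,M)$ is small.*

*Proof.* We use induction on $p$. For $p=0$ the space is $\mathring M$.

For $p\ge1$, cut $P$ along an equatorial disc $L$ into half-discs $H_\pm$. Put $M'=M-\nu L$ and $P_\pm=H_\pm\cap M'$. The manifold $M'$ is simply connected. By Lemma 2 and induction, $E(P_+,M')$ is small. By Lemma 3, so is $E(P_+,M'-P_-)$.

Removing $\nu L$ and then $\nu P_-$ amounts to removing a neighbourhood of the half-disc $H_-$. This does not change the diffeomorphism type of the pair, so $(M'-\nu P_-,P_+)\cong(M,P)$. ∎

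## 5. The middle dimension

Let $n\ge3$ and $g\ge1$. Write $W=W_{g,1}$ and $M=W_{g-1,1}$, so that $W=M\natural W_{1,1}$. Let $P$ and $Q$ be the cocores of the two $n$-handles of $W_{1,1}$.

Removing $\nu Q$ leaves $M\natural(S^n\times D^n)$, in which $P$ is the disc $*\times D^n$. In other words,
$$W-\nu Q\cong M-\nu L,\tag{3}$$
where $L$ is the free boundary of an $n$-dimensional half-disc $H\subset M$, and $P$ corresponds to $H-\nu L$.

**Proposition 5.** *$E(P,W)$ is small.*

*Proof.* Write the handle with cocore $Q$ as $D^n\times D^n$. Take $r$ parallel cocores $Q_i=\{z_i\}\times D^n$. For nonempty $S\subset[r]$, put $Q_S=\bigcup_{i\in S}Q_i$. Let $U_S$ be the component of $\iota$ in $E(P,W-Q_S)$.

**Step 1: each $U_S$ is small.** Fix $i\in S$. Use (3) for $Q_i$ to regard $R=Q_{S-\{i\}}$ as a union of neat $n$-discs in $M$.

We can arrange that $R$ lies in a $2n$-dimensional half-disc disjoint from $H\cup\overline{\nu L}$. To see this, write $\nu Q_i=\mathring B\times D^n$. Choose a ball $B'\subset\mathring D^n$ that meets $B$ in a boundary disc and contains the other $z_j$ in its interior. Then $B'\times D^n$ is a half-disc in $W-\nu Q_i$ that contains $R$ and misses $P$. Shrink it and move it along the boundary, avoiding $P$, until it misses $\overline{\nu L}$.

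Lemma 2 now identifies the inclusion $E(P,W-Q_S)\subset E(P,W-Q_i)$ with
$$\Omega E^\nu(L,M-R)\longrightarrow\Omega E^\nu(L,M).\tag{4}$$
The manifold $M-\nu R$ is simply connected, and $\dim L=n-1$. So $U_S$ is small by Proposition 4.

**Step 2: components.** *Let $i\in S$. Suppose $f\in E(P,W-Q_S)$ is homotopic to $\iota$ in $W-Q_S$ relative to $\partial P$. Then $f\in U_S$ if and only if $f\in U_i$.*

One direction is clear. Suppose $f\in U_i$. Under (4), $f$ gives a class $\gamma\in\pi_1E^\nu(L,M-R)$ that dies in $E^\nu(L,M)$.

Consider the sequence (1) for the disc $L\subset M$ and the closed set $R$. The homotopy fibre of $E^\nu(L,M-R)\to E^\nu(L,M)$ is $\Phi(R)$, since the choice of a normal field does not involve $R$. So $\gamma$ comes from some $\xi\in\pi_1\Phi(R)$. Both maps in
$$\pi_1\Phi(R)\longrightarrow\pi_1\Psi(R)\longrightarrow\pi_1\mathrm{Map}(L,M-R)$$
are injective:

- For the first, Lemma 1 with $(d,p,q,r)=(2n,n-1,n,1)$ gives connectivity $n-1\ge2$. So $\pi_1\bar\Phi(R)=0$.
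- For the second, $R$ lies in a half-disc, so $\pi_{n+1}(M-R)\to\pi_{n+1}(M)$ is onto.

By Lemma 2 the image of $\xi$ is $\pm[f\cup\iota]=0$. So $\xi$ and $\gamma$ are trivial, and $f\in U_S$.

**Step 3: gluing the $U_S$.** Let $\Delta$ be the simplex with vertex set $[r]$. Define
$$Y=\{(f,t)\in E(P,W)\times\Delta:\ f\in U_{\operatorname{supp}t}\}.$$
We claim that this locally contractible space is small.

It is covered by the open sets $Y_i=\{t_i>0\}$. Moving $t$ linearly to the barycentre of the face $S$ shows that $Y_S=\bigcap_{i\in S}Y_i$ is equivalent to $U_S$.

Let $B_0\subset\mathring D^n$ be a ball with all the $z_i$ in its interior. The inclusion $E(P,W-B_0\times D^n)\subset E(P,W-Q_i)$ is an equivalence, and it factors through $E(P,W-Q_{[r]})$. So $\pi_1Y_{[r]}\to\pi_1Y_i$ is onto for every $i$. By van Kampen's theorem, $\pi_1Y_{[r]}\to\pi_1Y$ is onto. Hence $\pi_1Y$ is polycyclic, and every $\pi_1Y_S\to\pi_1Y$ is onto.

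The preimage of each $Y_S$ in the universal cover $\widetilde Y$ is therefore connected and small, so it has f.g. homology. By Mayer–Vietoris, so does $\widetilde Y$. This proves the claim.

**Step 4: lifting to $Y$.** Fix $k\ge1$ and take $r=k+1$. The group $\pi_k\mathrm{Map}(P,W)$ is f.g. abelian. So it suffices to show that each class in the kernel of
$$\pi_kE(P,W)\to\pi_k\mathrm{Map}(P,W)$$
comes from $\pi_kY$.

Such a class lifts to a based family $(h_x)_{x\in S^k}$ in $\bar E(P,W)$. Lemma 1 with $p=q=n$ gives connectivity $r(n-2)-1\ge k$. So we may assume that each $h_x$ misses some $Q_i$. Choose a partition of unity $t\colon S^k\to\Delta$ such that $h_x$ misses $Q_i$ whenever $t_i(x)>0$. Put $f_x=h_x(-,0)$.

On the open set $\{t_i>0\}$, Step 2 shows that $(f_x,t(x))\in Y$ if and only if $f_x\in U_i$. The latter condition is locally constant there. So the set of $x$ with $(f_x,t(x))\in Y$ is open and closed in $S^k$. It contains the base point, so it is all of $S^k$. The base point maps into the contractible subspace $\{\iota\}\times\Delta$, and we obtain the required class in $\pi_kY$. ∎

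## 6. Proof of the theorem

Call a homomorphism of topological groups a **near-equivalence** if it has f.g. kernel and cokernel on $\pi_k$ for every $k\ge1$. Near-equivalences satisfy two-out-of-three.

**Corollary 6.** *Let $n\ge3$. Extension by the identity gives near-equivalences*
$$\mathrm{Diff}_\partial(D^{2n})\to\mathrm{Diff}_\partial(W_{g,1}),\qquad\mathrm{Diff}_\partial(D^{2n+1})\to\mathrm{Diff}_\partial(V_g).$$
*Moreover, $\pi_0\mathrm{Diff}_\partial(V_g)$ is polycyclic.*

*Proof.* For a neat disc $P$ in a compact manifold $N$ there is a fibre sequence
$$\mathrm{Diff}_\partial(N-\nu P)\to\mathrm{Diff}_\partial(N)\to E^{\rm fr}(P,N).$$
If $E(P,N)$ is small, then the first map is a near-equivalence, with polycyclic kernel on $\pi_0$.

We use induction on $g$, starting from $W_{0,1}=D^{2n}$ and $V_0=D^{2n+1}$. By (3), with the roles of the two cocores exchanged,
$$W_{g-1,1}\ \supset\ W_{g-1,1}-\nu L\ \cong\ W_{g,1}-\nu P\ \subset\ W_{g,1}.$$
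Proposition 4 applies to the first inclusion and Proposition 5 to the second.

Likewise $V_g\cong V_{g-1}-\nu L'$ for a boundary-parallel $n$-disc $L'$, and Proposition 4 applies to $L'$. The statement about $\pi_0$ follows by the same induction, starting from (E). ∎

**Lemma 7.** *Let $G$ be a topological group such that $\Gamma=\pi_0G$ is of type $FP_\infty$. Suppose that $\pi_kG/(\pi_kG)^\Gamma$ is f.g. for all $k\ge1$, where $\Gamma$ acts by conjugation. If $H_k(BG)$ is f.g. for $k\le m$, then $\pi_kBG$ is f.g. for $2\le k\le m$.*

*Proof.* We use induction on $k$. Put $\pi=\pi_kBG$, and let $T$ be the $(k-1)$st Postnikov stage of $BG$. By the inductive hypothesis and §2, $T$ has f.g. homology.

The relative Hurewicz theorem identifies $H_{k+1}(T,BG)$ with the coinvariants $\pi_\Gamma$. The exact sequence
$$H_{k+1}(T)\to\pi_\Gamma\to H_k(BG)$$
then shows that $\pi_\Gamma$ is f.g.

Let $\gamma_1,\dots,\gamma_l$ generate $\Gamma$. The kernel of $\pi\to\pi_\Gamma$ is $\sum_j(\gamma_j-1)\pi$. Each summand is a quotient of $\pi/\pi^\Gamma$, and so is f.g. Hence $\pi$ is f.g. ∎

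*Proof of the Theorem.* By (E), it remains to show that $\pi_kB\mathrm{Diff}_\partial(D^d)$ is f.g. for $k\ge2$, when $d=2n\ge6$ or $d=2n+1\ge9$. Fix $k$ and take $g\ge2k+4$. Put
$$G=\begin{cases}\mathrm{Diff}_\partial(W_{g,1})&\text{if }d=2n,\\ \mathrm{Diff}(V_g,D^{2n})&\text{if }d=2n+1.\end{cases}$$
Place $D^d$ in a collar on the fixed part of the boundary. We check two statements below:

(i) $\mathrm{Diff}_\partial(D^d)\to G$ is a near-equivalence;

(ii) $\pi_0G$ is of type $FP_\infty$.

These imply the theorem. Every element of $G$ is isotopic to one that is the identity on the collar, and such an element commutes with $\mathrm{Diff}_\partial(D^d)$. So $\pi_0G$ fixes the image of $\pi_*\mathrm{Diff}_\partial(D^d)$ in $\pi_*G$. By (i), (ii), and (A) or (B), Lemma 7 applies and shows that $\pi_kBG$ is f.g. By (i) again, $\pi_kB\mathrm{Diff}_\partial(D^d)$ is f.g.

*Even dimensions.* Statement (i) is Corollary 6, and (ii) follows from (C) and (D). This proves the theorem for even $d$. Corollary 6 then shows that $\pi_j\mathrm{Diff}_\partial(W_{g,1})$ is f.g. for all $j\ge1$ and all $g$.

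*Odd dimensions.* Since $\partial V_g-\mathring D^{2n}=W_{g,1}$, restriction to the boundary gives a fibre sequence
$$\mathrm{Diff}_\partial(V_g)\to G\to\mathrm{Diff}_\partial(W_{g,1}).$$
By the even case, the first map is a near-equivalence. With Corollary 6 this gives (i).

For (ii), consider the action of $\pi_0G$ on $H_n(V_g)=\mathbb Z^g$. Handle slides realise all elementary matrices. So the image contains $SL_g(\mathbb Z)$ and is arithmetic. By (D), it suffices to show that the kernel $J$ is polycyclic. Consider the homomorphisms
$$J\longrightarrow\pi_0\mathrm{Diff}_\partial(W_{g,1})\longrightarrow\mathrm{Aut}\,H_n(W_{g,1}).$$
The first has polycyclic kernel by Corollary 6, and the second by (C).

Let $\Lambda$ be the kernel of $H_n(W_{g,1})\to H_n(V_g)$. The group $J$ preserves $\Lambda$ and acts trivially on the quotient $H_n(V_g)$. The intersection form identifies $\Lambda$ with the dual of that quotient, so $J$ acts trivially on $\Lambda$ too. The image of $J$ in $\mathrm{Aut}\,H_n(W_{g,1})$ therefore lies in the f.g. abelian group $\mathrm{Hom}(H_n(V_g),\Lambda)$. So $J$ is polycyclic. ∎

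**Remark.** The hypothesis $d\neq7$ enters only through the range of (B). Everything else above holds for $n=3$, so the same proof covers $d=7$ given (B) in that case. The corresponding stable homology is computed in [LF], which also credits earlier work of Krannich and Kupers.
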